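\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\arabic*)}, ref={\rm\arabic*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mt}{\mathfrak t}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
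\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\cong}{\simeq}

\title{Chow motives with a single finite cohomology group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Integral Chow motives, torsion motives, Chow--K\"unneth decomposition, Enriques surfaces, integral Hodge conjecture}
\subjclass[2020]{14C15, 14C25, 14J27, 14J28}

\begin{document}

\begin{abstract}
We show that every finite abelian group is the total cohomology, placed in a single degree, of a direct summand of the integral Chow motive of a complex surface. As a consequence, we determine all graded abelian groups that occur as the cohomology of a Chow motive. Our construction shows that every surface with $p_g=q=0$ that is not of general type deforms to one with an integral Chow--K\"unneth decomposition. In particular, we find Enriques surfaces $S$ whose torsion motive is decomposable and such that $S\times S$ satisfies the integral Hodge conjecture in codimension two.
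\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

With rational coefficients, the Chow motive of a smooth complex projective surface is a direct sum of pieces, each of which has cohomology in one degree only; see \cite{murre}. With integral coefficients, such a decomposition also has to separate the torsion subgroups of the cohomology groups. These come in pairs: on a variety of dimension $d$, the torsion in degree $i$ is dual to the torsion in degree $2d+1-i$. In particular, the even and the odd cohomology of a smooth projective variety have isomorphic torsion subgroups.

The basic test case goes back to Gorchinskiy and Orlov \cite{GO}. If $S$ is a surface with $\CH_0(S)=\Z$, for instance an Enriques surface, then its integral Chow motive has the form
\begin{equation}\label{eq:GO}
\mh(S)\cong \mathbf 1\oplus \LL^{\oplus b_2(S)}\oplus \LL^{\otimes 2}\oplus \mt(S).
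\end{equation}
Here $\LL$ is the Lefschetz motive and $\mt(S)$ is a \emph{torsion motive}, which means that its identity has finite order. The cohomology of $\mt(S)$ consists of two copies of the finite group $H_1(S,\Z)$, in degrees $2$ and $3$. Kahn \cite{kahn} computed the torsion order of such surfaces, and Vishik \cite{vishik} made a systematic study of torsion motives. Sato and Yamazaki \cite{SY} related the self-correspondences of $S$ to unramified cohomology and to the failure of the integral Hodge conjecture for $S\times S$. For Enriques surfaces, Huryn and Newman \cite{HN} recently obtained partial answers to several basic questions about the isomorphisms and endomorphisms of the motives $\mt(S)$.

The first question about the structure of $\mt(S)$ is whether algebraic cycles can separate its two cohomology groups. More generally, one may ask whether Moore spaces have a counterpart among Chow motives: is there a motive whose cohomology is a non-zero finite group, placed in a single degree? To the best of our knowledge, no example was known in either case. We show that both questions have a positive answer.

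\subsection{Main result}
We work over $\C$, and all Chow motives have integral coefficients. The Betti cohomology of a motive $M$ is denoted by $H^\ast(M,\Z)$; see Section \ref{subsec:conventions}.

\begin{theorem}[Moore motives]\label{thm:moore}
Let $A$ be a finite abelian group, and let $i\geq 2$. Then there are a smooth projective variety $X$ of dimension $\lfloor i/2\rfloor+1$ and a torsion motive $M$, which is a direct summand of $\mh(X)$, such that
$$
H^i(M,\Z)\cong A\quad\text{and}\quad H^j(M,\Z)=0\quad\text{for all } j\neq i.
$$
\end{theorem}

For $A\neq 0$, both the range of $i$ and the dimension of $X$ are optimal, because the cohomology of $X$ can have torsion only in degrees $2,\dots,2\dim X-1$. We deduce Theorem \ref{thm:moore} from a more precise statement about elliptic surfaces; see Theorem \ref{thm:body}.

A classical way of producing K\"unneth projectors is to find a self-map which acts differently in different degrees. Lieberman used multiplication by integers on abelian varieties, see \cite{kleiman}, and Katz--Messing used the Frobenius, see \cite{KM}. To separate two dual copies of $\Z/n$, we need a self-map which preserves an \'etale $\Z/n$-cover even though its degree is divisible by $n$. On an elliptic curve, multiplication by an integer cannot have both properties. Complex multiplication can: the endomorphism $(1+\sqrt{1-4n})/2$ has degree $n$ and fixes a point of order $n$. We let it act on the fibres of an isotrivial elliptic surface whose multiple fibres are built from that point. A suitable power of the resulting correspondence is the projector that we are looking for.

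\subsection{The cohomology of Chow motives}
Theorem \ref{thm:moore} shows that the duality between torsion groups leaves no trace on direct summands. In fact, the only constraints on the cohomology groups of a motive are the evident ones.

\begin{corollary}[Realization]\label{cor:realization}
Let $H^\ast=\bigoplus_{i\in\Z}H^i$ be a finitely generated graded abelian group.
\begin{enumerate}
\item\label{item:real:1} There is a Chow motive with cohomology $H^\ast$ if and only if $H^i$ has even rank for all odd $i$.
\item\label{item:real:2} There is an effective Chow motive with cohomology $H^\ast$ if and only if, in addition, $H^i=0$ for $i<0$ and the groups $H^0$ and $H^1$ are torsion-free.
\end{enumerate}
\end{corollary}

\subsection{Integral Chow--K\"unneth decompositions and Enriques surfaces}
An \emph{integral Chow--K\"unneth decomposition} of a smooth projective surface $S$ is a decomposition
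$$
\Delta_S=\pi_0+\dots+\pi_4\in\CH^2(S\times S)
$$
into orthogonal idempotents such that $\pi_i$ acts on $H^j(S,\Z)$ as the identity for $j=i$ and as zero for $j\neq i$. Our examples exhaust all deformation types of surfaces with $p_g=q=0$ and Kodaira dimension less than two.

\begin{corollary}\label{cor:CK}
Every smooth projective surface with $p_g=q=0$ that is not of general type is deformation equivalent to a smooth projective surface with an integral Chow--K\"unneth decomposition.
\end{corollary}

In the case of Enriques surfaces, we can describe all self-correspondences of our examples.

\begin{corollary}\label{cor:enriques}
There are uncountably many pairwise non-isomorphic Enriques surfaces $S$ with the following properties:
\begin{enumerate}
\item The motive $\mt(S)$ is decomposable. It is the direct sum of two motives with total cohomology $\Z/2$, placed in degrees $2$ and $3$, respectively.
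\item The ring $\End(\mt(S))$ is isomorphic to the ring of upper triangular $2\times 2$ matrices over $\Z/2$.
\item\label{item:enriques:3} The cycle class map $\CH^2(S\times S)\to H^4(S\times S,\Z)$ is bijective. In particular, the integral Hodge conjecture holds in codimension two on $S\times S$, and the unramified cohomology group $H^3_{\nr}(S\times S,\Q/\Z)$ vanishes.
\end{enumerate}
\end{corollary}

Item \eqref{item:enriques:3} should be compared with the theorem of Benoist and Ottem \cite{BO} that the integral Hodge conjecture fails in codimension two on the product of an Enriques surface with a very general elliptic curve. The surfaces in Corollary \ref{cor:enriques} are themselves classical. They are quotients of Kummer surfaces of product type by Lieberman's involution, \textit{cf.} \cite{MN}, where one of the two elliptic curves has complex multiplication by $\Z[(1+\sqrt{-7})/2]$.

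\section{Preliminaries}

\subsection{Conventions}\label{subsec:conventions}
Varieties are integral and defined over $\C$, and cohomology means singular cohomology. The torsion subgroup of an abelian group $H$ is denoted by $H_{\tors}$.

Let $X$ be a smooth projective variety of dimension $d$. The group $\CH^d(X\times X)$ is a ring under the composition of correspondences; see \cite[Chapter 16]{fulton}. It acts on Chow groups and on cohomology with coefficients in $\Z$ or $\Z/n$. The latter action is given by
\begin{equation}\label{eq:action}
\gamma_\ast\alpha:=(\pr_2)_\ast(\cl(\gamma)\cup \pr_1^\ast\alpha).
\end{equation}
It commutes with reduction modulo $n$ and with Bockstein maps. The action of the transpose $\gamma^t$ is adjoint to that of $\gamma$ with respect to Poincar\'e duality. For a product cycle $Z\times Z'$, we have
\begin{equation}\label{eq:product}
\gamma\circ(Z\times Z')=Z\times\gamma_\ast Z'\quad\text{and}\quad (Z\times Z')\circ\gamma=\gamma^t_\ast Z\times Z'.
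\end{equation}

An effective Chow motive is a pair $M=(X,\pi)$, where $X$ is a finite disjoint union of smooth projective varieties and $\pi$ is an idempotent self-correspondence of degree zero. We set $\mh(X):=(X,\Delta_X)$ and $H^i(M,\Z):=\pi_\ast H^i(X,\Z)$. The Lefschetz motive is defined by $\mh(\CP^1)=\mathbf 1\oplus\LL$, and general Chow motives are obtained by inverting it. We have
\begin{equation}\label{eq:twist}
H^i(M\otimes\LL^{\otimes j},\Z)\cong H^{i-2j}(M,\Z).
\end{equation}

\subsection{The torsion motive of a surface}
We will use the following consequence of the decomposition of the diagonal and the Merkurjev--Suslin theorem.

\begin{theorem}[Bloch--Srinivas {\cite[Theorem 1]{BS}}]\label{thm:BS}
Let $X$ be a smooth projective variety with $\CH_0(X)=\Z$. Then the Abel--Jacobi map identifies the kernel of $\cl\colon\CH^2(X)\to H^4(X,\Z)$ with the intermediate Jacobian of $H^3(X,\Z)$. In particular, $\cl$ is injective if $b_3(X)=0$.
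\end{theorem}

Let $S$ be a smooth projective surface with $p_g=q=0$ and $\CH_0(S)=\Z$. Then $\Pic(S)=H^2(S,\Z)$, the group $H_1(S,\Z)$ is finite, and
\begin{equation}\label{eq:cohomology-S}
H^1(S,\Z)=0,\quad H^2(S,\Z)_{\tors}\cong H_1(S,\Z),\quad H^3(S,\Z)\cong H_1(S,\Z).
\end{equation}
We recall the construction of \eqref{eq:GO} from \cite{GO}. Fix a point $o\in S$. Since the intersection form is unimodular, we can choose divisors $D_i$ and $D_i'$, for $1\leq i\leq b_2(S)$, which give dual bases of $H^2(S,\Z)$ modulo torsion. By \eqref{eq:product}, the correspondences
$$
\pi_0:=o\times S,\quad \pi_2':=\sum_i D_i'\times D_i,\quad \pi_4:=S\times o
$$
are orthogonal idempotents. We set
$$
\theta:=\Delta_S-\pi_0-\pi_2'-\pi_4\quad\text{and}\quad \mt(S):=(S,\theta).
$$

\begin{lemma}\label{lem:finite}
In the above notation, the following hold:
\begin{enumerate}
\item\label{item:finite:1} Both $\theta$ and $\theta^t$ act on $H^\ast(S,\Z)$ as a projection onto the torsion subgroup.
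\item\label{item:finite:2} The map $\cl\colon \CH^2(S\times S)\to H^4(S\times S,\Z)$ is injective.
\item\label{item:finite:3} The ring $\End(\mt(S))=\theta\circ\CH^2(S\times S)\circ\theta$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The correspondence $\theta$ acts as zero in degrees $0$ and $4$ and as the identity in odd degrees. In degree $2$, it sends $\alpha$ to $\alpha-\sum_i(\alpha\cdot D_i')D_i$. This class is torsion, and it equals $\alpha$ if $\alpha$ is torsion. The same holds for $\theta^t$, with the two bases interchanged. This proves \eqref{item:finite:1}.

Every point $(x,y)$ of $S\times S$ is rationally equivalent to $(o,y)$ and hence to $(o,o)$, so that $\CH_0(S\times S)=\Z$. Since $b_1(S)=b_3(S)=0$, we have $b_3(S\times S)=0$. Hence \eqref{item:finite:2} follows from Theorem \ref{thm:BS}.

By \eqref{item:finite:1}, every element of $\End(\mt(S))$ acts trivially on $H^\ast(S,\Q)$, and so its class in $H^4(S\times S,\Q)$ vanishes. By \eqref{item:finite:2}, the ring $\End(\mt(S))$ therefore injects into the finite group $H^4(S\times S,\Z)_{\tors}$.
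\end{proof}

\section{Splitting the torsion motive}

Throughout this section, $S$ is a smooth projective surface with $p_g=q=0$ and $\CH_0(S)=\Z$.

\begin{definition}\label{def:split}
We say that $\mt(S)$ \emph{splits} if there is an idempotent $e\in\End(\mt(S))$ which acts as the identity on $H^2(S,\Z)_{\tors}$ and as zero on $H^3(S,\Z)$. In this case we write
$$
\mt^2(S):=(S,e)\quad\text{and}\quad \mt^3(S):=(S,\theta-e).
$$
\end{definition}

If $\mt(S)$ splits, then $\mt(S)=\mt^2(S)\oplus\mt^3(S)$. By \eqref{eq:cohomology-S} and Lemma \ref{lem:finite}, the summand $\mt^i(S)$ is a torsion motive whose cohomology is isomorphic to $H_1(S,\Z)$, placed in degree $i$. Moreover,
\begin{equation}\label{eq:CK}
\pi_0,\quad \pi_1:=0,\quad \pi_2:=\pi_2'+e,\quad \pi_3:=\theta-e,\quad \pi_4
\end{equation}
is an integral Chow--K\"unneth decomposition of $S$.

\begin{proposition}\label{prop:criterion}
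Let $n\geq 1$ be an integer which annihilates $H_1(S,\Z)$. Assume that there are a smooth projective surface $W$ and generically finite morphisms $u,v\colon W\to S$ such that
\begin{enumerate}
\item\label{item:crit:1} $\deg u$ is prime to $n$ and $\deg v$ is divisible by $n$;
\item\label{item:crit:2} the maps $u^\ast,v^\ast\colon H^1(S,\Z/n)\to H^1(W,\Z/n)$ coincide.
\end{enumerate}
Then $\mt(S)$ splits.
\end{proposition}

\begin{proof}
The correspondence $\Gamma:=(v,u)_\ast[W]\in\CH^2(S\times S)$ acts on cohomology by $\Gamma_\ast=u_\ast v^\ast$.

We first compute the action in degree $2$. Since $n$ annihilates $H^2(S,\Z)_{\tors}$, this group is the image of the Bockstein map $H^1(S,\Z/n)\to H^2(S,\Z)$. By \eqref{item:crit:2}, every $\tau\in H^2(S,\Z)_{\tors}$ thus satisfies $v^\ast\tau=u^\ast\tau$, and so
\begin{equation}\label{eq:degree-2}
\Gamma_\ast\tau=u_\ast u^\ast\tau=(\deg u)\cdot\tau.
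\end{equation}

Next, let $\beta\in H^3(S,\Z/n)$. For all $\alpha\in H^1(S,\Z/n)$, the projection formula and our assumptions give
$$
\int_S\alpha\cup u_\ast v^\ast\beta=\int_W u^\ast\alpha\cup v^\ast\beta=\int_W v^\ast(\alpha\cup\beta)=(\deg v)\cdot\int_S\alpha\cup\beta=0\in\Z/n.
$$
By Poincar\'e duality, $\Gamma_\ast\beta=0$. The reduction map $H^3(S,\Z)\to H^3(S,\Z/n)$ is injective because $n$ annihilates $H^3(S,\Z)$. Hence $\Gamma$ acts as zero on $H^3(S,\Z)$.

Now consider $\gamma:=\theta\circ\Gamma\circ\theta\in\End(\mt(S))$. This ring is finite by Lemma \ref{lem:finite}\eqref{item:finite:3}, and so $e:=\gamma^k$ is idempotent for some $k\geq1$. By Lemma \ref{lem:finite}\eqref{item:finite:1}, $\gamma$ and $\Gamma$ have the same action on torsion classes. Hence $e$ acts as zero on $H^3(S,\Z)$. By \eqref{eq:degree-2} and \eqref{item:crit:1}, it acts on $H^2(S,\Z)_{\tors}$ as an idempotent automorphism, that is, as the identity. This proves the proposition.
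\end{proof}

If $H_1(S,\Z)$ is cyclic, then a splitting determines all self-correspondences of $S$.

\begin{proposition}\label{prop:cyclic}
Assume that $H_1(S,\Z)\cong\Z/n$ and that $\mt(S)$ splits. Then the following hold:
\begin{enumerate}
\item\label{item:cyclic:1} The map $\cl\colon\CH^2(S\times S)\to H^4(S\times S,\Z)$ is bijective.
\item\label{item:cyclic:2} The ring $\End(\mt(S))$ is isomorphic to the ring of upper triangular $2\times 2$ matrices over $\Z/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e$ be as in Definition \ref{def:split}, and put $e':=\theta-e$. We abbreviate $H^i:=H^i(S,\Z)$. Since $H^1=0$, the K\"unneth sequence reads
$$
0\lra K\lra H^4(S\times S,\Z)\lra \Tor(H^2,H^3)\oplus\Tor(H^3,H^2)\lra 0,
$$
where $K=(H^0\otimes H^4)\oplus(H^2\otimes H^2)\oplus(H^4\otimes H^0)$. The subgroup $K$ has index $n^2$. It is generated by the classes of $S\times o$, of $o\times S$, and of products of two divisors.

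Formula \eqref{eq:action} makes sense for any class in $H^4(S\times S,\Z)$ in place of $\cl(\gamma)$. We thus get a homomorphism
$$
\psi\colon H^4(S\times S,\Z)\lra \End(H^2_{\tors})\oplus\End(H^3)=\Z/n\oplus\Z/n.
$$
It vanishes on $K$, because the Poincar\'e pairing of a torsion class with any integral class is zero. We have $\psi(\cl(e))=(1,0)$ and $\psi(\cl(e'))=(0,1)$. Hence $\psi$ is surjective, and comparing orders we find that $\ker\psi=K$. It follows that $H^4(S\times S,\Z)$ is generated by $K$, $\cl(e)$, and $\cl(e')$, and so $\cl$ is surjective. Together with Lemma \ref{lem:finite}\eqref{item:finite:2}, this proves \eqref{item:cyclic:1}.

To prove \eqref{item:cyclic:2}, let $\tau$ be a generator of $\Pic(S)_{\tors}=H^2_{\tors}$, and put $\nu:=\tau\times\tau$. By \eqref{eq:product} and Lemma \ref{lem:finite}\eqref{item:finite:1}, we have $\nu\in\End(\mt(S))$. Its class generates the direct summand $H^2_{\tors}\otimes H^2_{\tors}$ of $K$, and so $\nu$ has order $n$.

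Let $\gamma\in\End(\mt(S))$ satisfy $\psi(\cl(\gamma))=0$. Then $\cl(\gamma)\in K$, and so $\gamma$ is a sum of product cycles by the injectivity of $\cl$. Since $\gamma=\theta\circ\gamma\circ\theta$, it follows from \eqref{eq:product} and Lemma \ref{lem:finite}\eqref{item:finite:1} that $\gamma$ is a multiple of $\nu$. We obtain an exact sequence
\begin{equation}\label{eq:End}
0\lra (\Z/n)\cdot\nu\lra\End(\mt(S))\xrightarrow{\ \psi\circ\cl\ }\Z/n\oplus\Z/n\lra 0.
\end{equation}

As $H^4$ is torsion-free, $H^3$ surjects onto $H^3(S,\Z/n)$, and so $e$ annihilates the latter group. By Poincar\'e duality, $e^t$ annihilates $H^1(S,\Z/n)$. Applying the Bockstein map, we get $e^t_\ast\tau=0$. Since $e_\ast\tau=\tau$, formula \eqref{eq:product} now yields
$$
e\circ\nu=\nu=\nu\circ e',\qquad \nu\circ e=e'\circ\nu=0,\qquad \nu\circ\nu=0.
$$
By \eqref{eq:End}, $ne=c\nu$ for some integer $c$. Composing with $e$ on the right, we find that $ne=0$. Similarly, composing with $e'$ on the left shows that $ne'=0$. Hence there is a ring homomorphism from the upper triangular matrices over $\Z/n$ to $\End(\mt(S))$ which sends the elementary matrices $E_{11}$, $E_{12}$, $E_{22}$ to $e$, $\nu$, $e'$. It is bijective by \eqref{eq:End}.
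\end{proof}

\section{Elliptic surfaces with complex multiplication}

All results in the introduction rest on the following existence theorem.

\begin{theorem}\label{thm:body}
Let $r\geq1$, let $m_1,\dots,m_r\geq2$ be integers, and let $x_1,\dots,x_r\in\CP^1\setminus\{0,\infty\}$ be distinct points. Then there is a smooth projective surface $S$ with a relatively minimal elliptic fibration $f\colon S\to\CP^1$ such that the following hold:
\begin{enumerate}
\item\label{item:body:1} The fibres over $0$ and $\infty$ are of type $I_0^\ast$. The fibre over $x_i$ is a smooth elliptic curve with multiplicity $m_i$. All other fibres are smooth.
\item\label{item:body:2} We have $p_g(S)=q(S)=0$ and $\CH_0(S)=\Z$.
\item\label{item:body:3} The group $H_1(S,\Z)$ is isomorphic to the quotient of $\bigoplus_{i=1}^r\Z/m_i$ by the subgroup generated by $(1,\dots,1)$.
\item\label{item:body:4} For every smooth projective surface $S'$ that is birational to $S$, the motive $\mt(S')$ splits.
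\end{enumerate}
\end{theorem}

The general fibre of $f$ will be the following elliptic curve.

\begin{lemma}\label{lem:CM}
For every $n\geq1$, there are an elliptic curve $E$, a point $a\in E$ of order $n$, and an endomorphism $\varphi$ of $E$ of degree $n$ with $\varphi(a)=a$.
\end{lemma}

\begin{proof}
Let $\varphi\in\C$ be a root of $T^2-T+n$. It is not real, and so $\mathcal O:=\Z[\varphi]$ is a lattice in $\C$. Multiplication by $\varphi$ is an endomorphism of $E:=\C/\mathcal O$ of degree $\varphi\bar\varphi=n$. Its fixed points form the group
$$
(1-\varphi)^{-1}\mathcal O/\mathcal O\cong\mathcal O/(1-\varphi)\mathcal O\cong\Z[T]/(T^2-T+n,\,T-1)\cong\Z/n,
$$
and we let $a$ be a generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:body}]
Put $n:=\lcm(m_1,\dots,m_r)$, and let $(E,a,\varphi)$ be as in Lemma \ref{lem:CM}. Choose $\lambda_i\in\C^\ast$ with $\lambda_i^2=x_i$, and consider
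$$
g(s):=\prod_{i=1}^r\left(\frac{s-\lambda_i}{s+\lambda_i}\right)^{n/m_i}\in\C(s).
$$
For each prime $\ell$ dividing $n$, one of the exponents $n/m_i$ is prime to $\ell$. Hence the equation $y^n=g(s)$ defines a smooth projective connected curve $C$, which is a cyclic cover of degree $n$ of the $s$-line. This cover has ramification index $m_i$ over $s=\pm\lambda_i$ and is unramified elsewhere.

Let $\zeta$ be a primitive $n$th root of unity. Since $g(-s)=g(s)^{-1}$, the curve $C$ has automorphisms
$$
\sigma(s,y):=(s,\zeta y)\quad\text{and}\quad \iota(s,y):=(-s,y^{-1}).
$$
They satisfy $\sigma^n=\iota^2=1$ and $\iota\sigma\iota=\sigma^{-1}$, and they generate a dihedral group $G$ of order $2n$. The quotient $C/G$ is the projective line with coordinate $x=s^2$. The group $G$ also acts on $E$, via
$$
\sigma(z):=z+a\quad\text{and}\quad\iota(z):=-z.
$$
We let $S$ be the minimal resolution of the quotient $(E\times C)/G$ by the diagonal action, and we let $f\colon S\to C/G=\CP^1$ be induced by the second projection. We now check the four assertions in turn.

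\medskip
\noindent\textbf{Step 1.} Proof of item \eqref{item:body:1}.

Let $U:=\CP^1\setminus\{0,\infty,x_1,\dots,x_r\}$. The cover $C\to\CP^1$ is \'etale over $U$, and so $f$ is smooth over $U$, with fibres isomorphic to $E$.

The stabilizer of a point of $C$ over $x_i$ is the subgroup of order $m_i$ of $\langle\sigma\rangle$. It acts freely on $E$, by translations. Hence $(E\times C)/G$ is smooth along the fibre over $x_i$, and this fibre is a smooth elliptic curve with multiplicity $m_i$.

The stabilizer of a point of $C$ over $x=0$ has order two and is not contained in $\langle\sigma\rangle$, and $s$ is a local coordinate at such a point. Near the fibre over $0$, the surface $(E\times C)/G$ is therefore the quotient of the product of $E$ with a disc by an involution $(z,s)\mapsto(c-z,-s)$ with $c\in E$. This quotient has four ordinary double points, and the reduced fibre is a smooth rational curve which passes through them. The function $x=s^2$ vanishes to order two along this curve and to order one along each of the four exceptional curves of the resolution. We get a fibre of type $I_0^\ast$. The same argument, with $1/s$ in place of $s$, applies over $\infty$. In particular, no fibre contains a $(-1)$-curve, and so $f$ is relatively minimal.

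\medskip
\noindent\textbf{Step 2.} Proof of item \eqref{item:body:2}.

Holomorphic forms on $S$ pull back injectively to $G$-invariant holomorphic forms on $E\times C$. The element $\sigma$ acts trivially on $H^0(E,\Omega^1_E)=\C\cdot dz$. It has no non-zero invariants in $H^0(C,\Omega^1_C)$, because $C/\langle\sigma\rangle\cong\CP^1$. Hence the only $\sigma$-invariant holomorphic forms of positive degree on $E\times C$ are the multiples of $dz$. Since $\iota^\ast dz=-dz$, we conclude that $p_g(S)=q(S)=0$.

By the theorem of Bloch--Kas--Lieberman \cite{BKL}, the Albanese map is an isomorphism on zero-cycles of degree zero for every surface with $p_g=0$ that is not of general type. This applies to the elliptic surface $S$, and so $\CH_0(S)=\Z$.

\medskip
\noindent\textbf{Step 3.} Proof of item \eqref{item:body:3}.

Let $S_U:=f^{-1}(U)$, and let $F$ be a fibre over a point of $U$. Since $S_U\to U$ is a topological fibre bundle with connected fibres, there is an exact sequence
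\begin{equation}\label{eq:leray}
0\lra H^1(U,\Q/\Z)\xrightarrow{\ f^\ast\ } H^1(S_U,\Q/\Z)\lra H^1(F,\Q/\Z).
\end{equation}
The restriction map $H^1(S,\Q/\Z)\to H^1(S_U,\Q/\Z)$ is injective. Its image consists of the classes that vanish on a small loop around each irreducible component of $S\setminus S_U$.

Let $\alpha\in H^1(S,\Q/\Z)$. The fibre $f^{-1}(0)$ is a tree of smooth rational curves and hence simply connected. So $\alpha$ vanishes on this fibre, and therefore on an analytic neighbourhood of it. As $f$ is proper, this neighbourhood contains a smooth fibre. By \eqref{eq:leray}, we conclude that
\begin{equation}\label{eq:vertical}
\alpha|_{S_U}=f^\ast\xi\quad\text{for a unique }\xi\in H^1(U,\Q/\Z).
\end{equation}

A class $\xi\in H^1(U,\Q/\Z)$ is given by its values $c_0,c_\infty,c_1,\dots,c_r\in\Q/\Z$ on small loops around the punctures. These are subject only to the condition that their sum is zero. A loop around a fibre component of multiplicity $m$ maps to $m$ times the loop around the corresponding puncture. The fibres over $0$ and $\infty$ have components of multiplicity one by Step 1. Hence $f^\ast\xi$ extends to $S$ if and only if $c_0=c_\infty=0$ and $m_ic_i=0$ for $1\leq i\leq r$. Altogether,
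$$
H^1(S,\Q/\Z)\cong\Big\{(c_i)\in\bigoplus_{i=1}^r\tfrac1{m_i}\Z/\Z\ \Big|\ \sum_{i=1}^rc_i=0\Big\}.
$$
Item \eqref{item:body:3} follows by taking Pontryagin duals. In particular, $n$ annihilates $H_1(S,\Z)$.

\medskip
\noindent\textbf{Step 4.} Proof of item \eqref{item:body:4}.

Since $\varphi$ is a group homomorphism with $\varphi(a)=a$, it commutes with the action of $G$ on $E$. Hence $\varphi\times\id_C$ is a $G$-equivariant endomorphism of $E\times C$ of degree $n$. It descends to a dominant rational map
$$
\Phi\colon S\dashrightarrow S\quad\text{with}\quad \deg\Phi=n\quad\text{and}\quad f\circ\Phi=f.
$$

Let $S'$ be a smooth projective surface that is birational to $S$. The numbers $p_g$ and $q$ and the groups $\CH_0$ and $H_1$ are birational invariants, and so $S'$ satisfies \eqref{item:body:2} and \eqref{item:body:3}. We regard $f$ and $\Phi$ as rational maps on $S'$. Resolving the indeterminacies of $\Phi$, we get a smooth projective surface $W$, a birational morphism $u\colon W\to S'$, and a morphism $v=\Phi\circ u\colon W\to S'$ of degree $n$. We have $f\circ u=f\circ v$ as rational maps.

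Let $\alpha\in H^1(S',\Q/\Z)=H^1(S,\Q/\Z)$. By \eqref{eq:vertical}, $\alpha$ is the pullback of a class on $U$ over a dense Zariski open subset of $S'$. Hence $u^\ast\alpha$ and $v^\ast\alpha$ agree on a dense Zariski open subset of $W$. Restriction to such a subset is injective on $H^1$ because $W$ is smooth, and so $u^\ast\alpha=v^\ast\alpha$. As $H^1(-,\Z/n)$ is a subfunctor of $H^1(-,\Q/\Z)$, the same holds with coefficients in $\Z/n$.

We have thus verified all hypotheses of Proposition \ref{prop:criterion}, and so $\mt(S')$ splits. This completes the proof of the theorem.
\end{proof}

\begin{remark}
Complex multiplication is used only in Step 4, but there it is essential to the argument. The surfaces in Theorem \ref{thm:body} are special in their deformation classes. Our method does not classify the surfaces whose torsion motive splits, and it gives no examples of general type.
\end{remark}

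\section{Applications: Proofs of Theorem \ref{thm:moore} and Corollaries \ref{cor:realization}--\ref{cor:enriques}}

\subsection{Moore motives and the realization problem}

\begin{proof}[Proof of Theorem \ref{thm:moore}]
We may assume that $A\neq0$. Write $A\cong\bigoplus_{l=1}^k\Z/n_l$ with $n_l\geq2$, and let $n$ be the exponent of $A$. We apply Theorem \ref{thm:body} to the multiplicities $(n_1,\dots,n_k,n)$. The homomorphism
$$
\Big(\bigoplus_{l=1}^k\Z/n_l\Big)\oplus\Z/n\lra\bigoplus_{l=1}^k\Z/n_l,\quad (c_1,\dots,c_k,c)\longmapsto(c_1-c,\dots,c_k-c)
$$
is surjective, and its kernel is generated by $(1,\dots,1)$. We thus obtain a surface $S$ with $H_1(S,\Z)\cong A$ such that $\mt(S)$ splits.

Write $i=i_0+2j$ with $i_0\in\{2,3\}$ and $j\geq0$. Then $M:=\mt^{i_0}(S)\otimes\LL^{\otimes j}$ is a torsion motive and a direct summand of $\mh(S\times\CP^j)$. By \eqref{eq:twist}, its cohomology is $A$, placed in degree $i$. Since $\dim(S\times\CP^j)=j+2=\lfloor i/2\rfloor+1$, the theorem follows.
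\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:realization}]
We start with item \eqref{item:real:2}. If $M=(X,\pi)$ is effective, then $H^i(M,\Z)$ is a direct summand of $H^i(X,\Z)$. It therefore vanishes for $i<0$ and is torsion-free for $i\leq1$. Moreover, $H^i(M,\Z)\otimes\Q$ is a Hodge structure of weight $i$, and so it has even dimension if $i$ is odd.

For the converse, we may by additivity treat the free part and the torsion part of each $H^i$ separately. The torsion part is realized by Theorem \ref{thm:moore}. The group $\Z$ in degree $2j\geq 0$ is realized by $\LL^{\otimes j}$. The group $\Z^2$ in degree $2j+1\geq1$ is realized by
$$
(E,\Delta_E-0\times E-E\times 0)\otimes\LL^{\otimes j},
$$
where $E$ is any elliptic curve. This proves \eqref{item:real:2}. Item \eqref{item:real:1} follows from \eqref{item:real:2} and \eqref{eq:twist} after shifting all degrees by a large even integer.
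\end{proof}

\subsection{Integral Chow--K\"unneth decompositions}

\begin{proof}[Proof of Corollary \ref{cor:CK}]
Let $Y$ be a smooth projective surface with $p_g=q=0$ that is not of general type. If $Y$ is rational, then its cohomology is torsion-free, and so $\mt(Y)$ splits with $e=0$.

Otherwise, the classification of surfaces shows that the minimal model $Y_0$ of $Y$ is an Enriques surface or has Kodaira dimension one. In both cases, $Y_0$ has a relatively minimal elliptic fibration; see \cite[Chapters VI and VIII]{BHPV}. Its base is $\CP^1$ because $q=0$, and its Euler number is $12$ by Noether's formula. Let $m_1,\dots,m_r$ be the multiplicities of the multiple fibres. Since $Y_0$ is not rational, the canonical bundle formula shows that $r\geq1$. Let $S$ be a surface as in Theorem \ref{thm:body} with these multiplicities. Its Euler number is $12$ as well.

Two relatively minimal elliptic surfaces with the same positive Euler number, the same base genus, and the same multiplicities are deformation equivalent; see \cite[Chapter I, Theorem 7.6]{FM}. Hence $Y_0$ is deformation equivalent to $S$, and so $Y$ is deformation equivalent to an iterated blow-up $S'$ of $S$. By Theorem \ref{thm:body}\eqref{item:body:4}, $\mt(S')$ splits, and \eqref{eq:CK} gives the required decomposition.
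\end{proof}

\subsection{Enriques surfaces}

\begin{proof}[Proof of Corollary \ref{cor:enriques}]
We apply Theorem \ref{thm:body} with $r=2$ and $m_1=m_2=2$. Let $F$ be a general fibre of $f\colon S\to\CP^1$, and let $2F_1$ and $2F_2$ be the double fibres. Since $\chi(\mathcal O_S)=1$, the canonical bundle formula, see \cite[Section V.12]{BHPV}, gives $K_S=-F+F_1+F_2$. Hence $2K_S=0$. As $p_g=q=0$, it follows that $S$ is an Enriques surface.

By Theorem \ref{thm:body}\eqref{item:body:1}, the fibration $f$ determines the ratio $x_1/x_2$ up to inversion. An elliptic fibration on an Enriques surface is determined by the class of a fibre, and so there are only countably many on a given surface. Varying $x_1/x_2$, we thus obtain uncountably many isomorphism classes.

We have $H_1(S,\Z)\cong\Z/2$, and $\mt(S)$ splits. This gives the decomposition of $\mt(S)$. Proposition \ref{prop:cyclic} yields the description of $\End(\mt(S))$ and the bijectivity of the cycle class map. Finally, let $X$ be a smooth projective variety whose group of zero-cycles is supported on a surface. By \cite[Th\'eor\`eme 1.1]{CTV}, the group $H^3_{\nr}(X,\Q/\Z)$ is isomorphic to the group of integral Hodge classes of degree four modulo algebraic classes. This applies to $X=S\times S$ and shows that $H^3_{\nr}(S\times S,\Q/\Z)=0$.
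\end{proof}

\begin{remark}
The same argument applies to the multiplicities $m_1=m_2=n$ for any $n\geq2$. It yields surfaces $S$ with $H_1(S,\Z)\cong\Z/n$ such that every class in $H^4(S\times S,\Z)$ is algebraic and such that $\mt^2(S)$ and $\mt^3(S)$ have endomorphism ring $\Z/n$.
\end{remark}

\end{document}
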